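\documentclass{amsart}

\usepackage{amssymb, enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\bA{\mathbb{A}}
\newcommand\FF{\mathbb{F}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\renewcommand\H{\operatorname{H}}
\renewcommand\hom{\operatorname{Hom}}
\newcommand\rhom{\operatorname{RHom}}
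\newcommand\spec{\operatorname{Spec}}
\newcommand\vect{\operatorname{Vect}}
\newcommand\perf{\operatorname{Perf}}
\newcommand\rep{\operatorname{Rep}}
\newcommand\fin{\operatorname{Fin}}
\newcommand\vfin{\operatorname{VFin}}
\newcommand\efin{\operatorname{EFin}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\rD{\mathrm{D}}
\newcommand\git{/\!\!/}
\newcommand\univ[1]{\Pi_{#1/\kappa}}
\newcommand\huniv[1]{\Pi^{\infty}_{#1/\kappa}}

\begin{document}

\title[The Nori correspondence]{The Nori correspondence for arbitrary fibered categories and for perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borne and Vistoli identified the essentially finite bundles on an inflexible pseudo-proper fibered category over a field with the representations of its fundamental gerbe. We prove such a correspondence for every fibered category, over any ring over which its global functions are integral. In characteristic $p$ we extend it to all cohomological degrees, under a necessary and sufficient condition on Frobenius. For a proper algebraic stack $X$ over a noetherian $\FF_p$-algebra, the perfect complexes on a profinite higher stack attached to $X$ embed fully faithfully into those on $X$; over a field we determine the image.
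\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $E$ is \emph{finite} if $f(E) \simeq g(E)$ for two different polynomials $f, g \in \NN[x]$. Nori \cite{nori} proved that on a proper, reduced and connected scheme with a rational point the finite bundles generate a Tannaka category, whose group classifies torsors under finite group schemes.

Borne and Vistoli \cite{bv} extended this to fibered categories over a field $\kappa$. They call $X$ \emph{inflexible} if it is non-empty and each morphism from $X$ to a finite stack factors through a closed subgerbe; these are exactly the $X$ that have a profinite fundamental gerbe $\univ X$. They call $X$ \emph{pseudo-proper} if it has a quasi-compact and quasi-separated fpqc atlas and all its vector bundles have finite-dimensional spaces of sections. Writing $\efin X$ for the category of essentially finite bundles, that is, of kernels of maps between finite bundles, their main theorem asserts the following for pseudo-proper $X$.
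\begin{enumeratea}
\item Inflexibility of $X$ is equivalent to $\efin X$ being tannakian.
\item When these conditions hold, $\efin X \simeq \rep \univ X$.
\item If moreover $\kappa$ has characteristic $0$, all objects of $\efin X$ are finite.
\end{enumeratea}

We improve this theorem in two ways. First, we remove pseudo-properness, inflexibility and the base field. Second, the theorem only compares $\hom$ groups of bundles, and in positive characteristic we extend it to all $\operatorname{Ext}$ groups and to perfect complexes.

Let $\kappa$ be a ring. After studying finite stacks over $\kappa$ in Section~\ref{sec:finite}, we attach to every fibered category $X$ the pro-object $\univ X$ formed by all its morphisms to finite stacks (Section~\ref{sec:fundamental}). In the inflexible case this is the fundamental gerbe. To describe its bundles one has to change Nori's definition only slightly: we call $E$ \emph{virtually finite} if
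\[
f(E) \otimes F \simeq g(E) \otimes F
\]
for some $f \neq g$ in $\NN[x]$ and some bundle $F$ of positive rank. The correspondence is proved in Section~\ref{sec:tannaka}.

Ordinary finite stacks cannot account for the cohomology of $X$ (Example~\ref{ex:surface}). In Section~\ref{sec:higher} we allow finite higher stacks, and obtain a pro-object $\huniv X$ mapping to $\univ X$; it is compared with $X$ in Section~\ref{sec:derived}. When a prime $p$ is zero in $\kappa$, we say that a $\kappa$-module with a $p$-linear endomorphism $\phi$ is \emph{Frobenius-integral} if each element $x$ satisfies an equation $\phi^m x + a_1\phi^{m-1}x + \dots + a_m x = 0$ with $a_i \in \kappa$.

\begin{maintheorem}[Theorems \ref{thm:bundles}, \ref{thm:inflexible}, \ref{thm:cohomology}, \ref{thm:perfect} and Corollary \ref{cor:classes}]
Let $X$ be a fibered category over a ring $\kappa$.
\begin{enumeratea}
\item The pullback $\vect \univ X \to \vect X$ is fully faithful if and only if $\H^0(X, \cO)$ is integral over $\kappa$. Its essential image then consists of the virtually finite bundles.

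\item If $\H^0(X,\cO)$ is integral over a field, or $X$ is a proper algebraic stack over a noetherian ring, the virtually finite bundles are the essentially finite ones. If $\QQ \subseteq \kappa$, they are the finite ones.

\item If $\kappa$ is a field, $\efin X$ is a Tannaka category over $\kappa$ if and only if $X$ is inflexible and $\H^0(X, \cO) = \kappa$. In this case $\efin X \simeq \rep \univ X$.

\item Let $\kappa$ be an $\FF_p$-algebra and $n \geq 0$. The maps $\H^i(\huniv X, E) \to \H^i(X, E)$ are bijective for all $i \leq n$ and all $E$ in $\vect\univ X$ if and only if $\H^i(X \times_\Gamma U, \cO)$ is Frobenius-integral for all $i \leq n$, all morphisms $X \to \Gamma$ to a finite stack, and all finite flat charts $U \to \Gamma$.

\item Let $X$ be a proper algebraic stack over a noetherian $\FF_p$-algebra $\kappa$. Then $\perf \huniv X \to \perf X$ is fully faithful. If $\kappa$ is a field and $X$ is connected, a perfect complex is in the essential image if and only if its restriction to $X_{\mathrm{red}}$ has essentially finite cohomology sheaves.
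\end{enumeratea}
\end{maintheorem}

Parts (a)--(c) contain the theorem of \cite{bv}. Part (a) applies to every $X$, since one may take $\kappa = \H^0(X, \cO)$. The condition in (d) holds as soon as $\H^i(X, E)$ is a finitely generated $\kappa$-module for all finite bundles $E$ and all $i \leq n$; so pseudo-properness belongs to the case $n = 0$. The comparison in higher degrees fails in characteristic $0$, already for elliptic curves. We do not treat it in mixed characteristic, and we describe the image in (e) only over a field. Section~\ref{sec:examples} collects examples.

Several earlier results are close to ours. The pro-object $\univ X$ was suggested by To\"en \cite[Remark~5.14]{bv}. For geometrically reduced $X$ with $\H^0(X,\cO) = \kappa$ and a mild finiteness condition, full faithfulness is proved in \cite{bv2}. Pseudo-proper $X$ that are not inflexible are discussed in \cite{abetz}. In characteristic $0$, non-proper and non-reduced spaces with a henselian local ring of functions are treated in \cite{osullivan, biswas-osullivan}; for projective schemes over a discrete valuation ring see \cite{hai-dos-santos}. Tonini and Zhang \cite{tonini-zhang} describe the gerbe of non-proper stacks by sheaves with additional structure. Our use of invariant theory develops that of \cite[Section~7]{bv}, and we combine it with the slicing method of Kresch and Vistoli \cite{kresch-vistoli}; see also \cite{gll}.

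In degree $1$, finiteness of $\H^1$ is used to reduce unipotent torsors to finite ones in \cite{abetz}, and in a theorem of Tonini and Zhang stated in \cite{bv2}. The closest predecessor of (d) and (e) is the theorem of Mondal and Reinecke \cite{mondal-reinecke} that the unipotent homotopy group schemes of a pointed proper scheme over a field of characteristic $p$, with $\H^0(X,\cO) = \kappa$, are profinite. It concerns the trivial bundle, and its proof also uses Frobenius modules on higher stacks. The passage from coherent cohomology classes to finite flat group schemes appears in \cite{bhatt}, and our solution stacks are modelled on the solution functor of the Riemann--Hilbert correspondence in characteristic $p$ (see \cite{bhatt-lurie}).

\section{Conventions}

Throughout, $\kappa$ is a commutative ring. A fibered category is a category fibered in groupoids over affine $\kappa$-schemes; it need not be a stack, nor have an atlas. Questions of size are settled by fixing a universe. A \emph{finite $\kappa$-scheme} is understood to be finite and finitely presented. A \emph{bundle} is a locally free sheaf of finite constant rank, and $\vect X$ is the category of bundles on $X$. We often denote a sheaf and its pullbacks by the same letter.

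A bundle is \emph{essentially finite} if it is the kernel of a homomorphism between finite bundles whose cokernel is locally free. The condition on the cokernel means that the kernel is taken among sheaves on the big site of $X$; see also Remark~\ref{rmk:kernels}. We write $\fin X$, $\vfin X$ and $\efin X$ for the full subcategories of $\vect X$ of finite, virtually finite and essentially finite bundles. They do not depend on $\kappa$, and are preserved by all pullbacks.

We use the following results of Seshadri \cite{seshadri}. Let a reductive group scheme $G$ over $\ZZ$ act on an affine scheme $Y$ of finite type over $\ZZ$. Then $Y \git G = \spec \cO(Y)^G$ is of finite type, it is a categorical quotient in the category of schemes, and each geometric fiber of $Y \to Y\git G$ contains exactly one closed orbit.

\section{Finite stacks over a ring}\label{sec:finite}

\begin{definition}
A \emph{chart} of an algebraic stack $Y$ over $\kappa$ is a representable, finite locally free morphism $\rho\colon U \to Y$ of constant positive degree, where $U$ is an affine scheme of finite presentation over $\kappa$. A \emph{finite stack} is an algebraic stack with a chart in which $U$ is a finite $\kappa$-scheme.
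\end{definition}

Constancy of the degree can always be arranged by taking disjoint unions, so over a field these are the finite stacks of \cite{bv}. Comparing two charts through their fibered product, one sees that all charts of a finite stack are finite over $\kappa$. Finitely presented closed substacks of finite stacks are finite. So are fibered products: with the obvious notation, $(U_1 \times_\Gamma U) \times_U (U_2 \times_\Gamma U)$ is a chart of $\Gamma_1 \times_\Gamma \Gamma_2$.

Given a chart $\rho\colon U \to \Gamma$ we set $R = \rho_*\cO_U$. For quasi-coherent $M$ we have $\hom(R^\vee, M) = \H^0(U, \rho^*M)$. Thus $R^\vee$ is a projective generator of the category of quasi-coherent sheaves on $\Gamma$.

\begin{proposition}\label{prop:on-finite}
Let $\rho\colon U \to \Gamma$ be a chart of a finite stack, and $E$ a bundle on $\Gamma$.
\begin{enumeratea}
\item If the degree of $\rho$ is invertible in $\kappa$, then $E$ is finite.
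\item The bundles $R^{\oplus m}$ are finite, and $E$ is both virtually finite and essentially finite.
\end{enumeratea}
\end{proposition}

\begin{proof}
(a): The trace splits $\cO_\Gamma \to R$, so $\H^0(\Gamma, -)$ is exact and every bundle is a projective quasi-coherent sheaf. The same holds on each non-empty fiber $\Gamma_{\mathfrak m}$ over a closed point of $\spec\kappa$. Hence on $\Gamma_{\mathfrak m}$ each $E^{\otimes n}$ is a summand of a sum of copies of $R^\vee$. The Krull--Schmidt theorem holds for coherent sheaves on $\Gamma_{\mathfrak m}$, so only finitely many indecomposables occur in the $E^{\otimes n}$. A linear relation between the vectors of multiplicities gives $f_{\mathfrak m} \neq g_{\mathfrak m}$ with $f_{\mathfrak m}(E) \simeq g_{\mathfrak m}(E)$ on $\Gamma_{\mathfrak m}$. By projectivity this isomorphism lifts to a homomorphism on $\Gamma$, which is invertible on an open substack containing $\Gamma_{\mathfrak m}$.

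These open substacks cover $\Gamma$, because closed points of $U$ lie over closed points of $\spec \kappa$. So there are finitely many homomorphisms $u_j\colon f_j(E) \to g_j(E)$, with $f_j \neq g_j$, such that near each point one of them is invertible. We conclude by the usual nilpotence argument of K-theory. The tensor product of the two-term complexes $u_j$ is a bounded acyclic complex of projective objects, so its even and odd parts are isomorphic. This reads $f(E) \simeq g(E)$, with $f - g = \prod_j (f_j - g_j) \neq 0$.

(b): By (a), applied to the identity chart of $U$, there are $f \neq g$ with $f(\rho^*E) \simeq g(\rho^*E)$. Applying $\rho_*$ we get $f(E) \otimes R \simeq g(E) \otimes R$, so $E$ is virtually finite. When $E = R^{\oplus m}$ this gives $(xf)(E) \simeq (xg)(E)$. Finally, $\rho^*E$ is a summand of some $\cO_U^{\oplus m}$, so $E \subseteq \rho_*\rho^*E \subseteq R^{\oplus m}$ is a subbundle. Embedding the quotient in the same way, we see that $E$ is essentially finite.
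\end{proof}

Over a field, an algebraic stack of finite type with finitely many geometric points and finite stabilizers is finite. Over a ring we need the following way of producing charts.

\begin{proposition}\label{prop:slicing}
Let $G = \GL_r$ act on an affine scheme $Y$ of finite type over $\ZZ$, with finite stabilizers at all geometric points. Then $[Y/G]$ has a chart over $\ZZ$.
\end{proposition}

\begin{proof}
We may assume that $Y \neq \emptyset$ and $r > 0$. Fix integers $n > r + \dim Y$ and $m > \dim Y$. Let $W$ be the space of $(r+1) \times n$ matrices, on whose first $r$ rows $G$ acts. Let $\PP$ be the space of lines in $W$, and $e$ its relative dimension over $\ZZ$. The locus $D \subseteq \PP$ of matrices of rank at most $r$ has codimension $n - r$ in each fiber, so
\begin{equation}\label{eq:dim}
\dim (Y \times D) < e.
\end{equation}
Taking the span of the first $r$ rows, and that of the last row, exhibits $\PP \smallsetminus D$ as a $G$-torsor over an open subscheme of $\operatorname{Gr}(r,n) \times \PP^{n-1}$.

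All geometric orbits in $Y \times W$ have the same dimension, hence are closed. If $w \neq 0$, some invariant function therefore separates $(y,w)$ from $(y,0)$, and one of its homogeneous components of positive degree in $w$ does not vanish at $(y,w)$. By quasi-compactness, and taking powers, we get a $G$-invariant morphism $h\colon Y \times \PP \to \PP^N_\ZZ$ with $h^*\cO(1) = \cO(d)$ for some $d > 0$. Its restriction to each geometric fiber $\PP_y$ is finite.

Let $\bA^M$ be the space over $\ZZ$ of $e$-tuples $s = (s_1, \dots, s_e)$ of forms of degree $m$ on $\PP^N$, and let $Z^{\mathrm{univ}} \subseteq Y \times \PP \times \bA^M$ be the zero scheme of the $h^*s_j$. Let $B_1$ be its intersection with $Y \times D \times \bA^M$. The fibers of $B_1 \to Y \times D$ have dimension $M - e$, so $\dim B_1 < M$ by \eqref{eq:dim}.

Let $B_2 \subseteq Y \times \bA^M$ be the closed locus over which $Z^{\mathrm{univ}}$ has infinite fibers. If $(y,s) \in B_2$, then for some $j$ the form $s_j$ vanishes on $h(C)$, where $C$ is a positive-dimensional component of the zero set of $s_1, \dots, s_{j-1}$ in $\PP_y$. For given $y, s_1, \dots, s_{j-1}$ there are finitely many such $C$. Each $h(C)$ is infinite, and so imposes at least $m+1$ independent linear conditions on $s_j$. Hence $\dim B_2 \leq \dim Y + M - m - 1 < M$.

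Set $B = B_1 \sqcup B_2$. The polynomials $Q_0 = x$, $Q_{k+1} = 1 + Q_0\cdots Q_k$ of $\ZZ[x]$ are monic and pairwise comaximal. If $x_1, \dots, x_M$ are the coordinates of $\bA^M$, some $Q_{k_1}(x_1)$ is therefore non-zero at all generic points of $B$, and its zero locus in $B$ has smaller dimension. We repeat this with the other coordinates. After $M$ steps we obtain a subscheme $S = \{Q_{k_1}(x_1) = \dots = Q_{k_M}(x_M) = 0\}$ of $\bA^M$ that misses the image of $B$. It is finite and free of positive rank over $\ZZ$.

Let $Z \subseteq Y \times \PP \times S$ be the restriction of $Z^{\mathrm{univ}}$. It is $G$-invariant and misses $D$. It is cut out by $e$ equations in a projective space of dimension $e$ over $Y \times S$, and has finite fibers. So it is finite locally free of constant positive degree over $Y \times S$, hence over $Y$. In particular $Z$ is affine. The equivariant morphism $Z \to \PP\smallsetminus D$ is affine, so $[Z/G]$ is a scheme. Being a categorical quotient, it is the affine scheme $Z \git G$. Thus $[Z/G] \to [Y/G]$ is a chart.
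\end{proof}

\section{The Nori fundamental stack}\label{sec:fundamental}

Let $X$ be a fibered category. The $2$-category of morphisms $X \to \Gamma$ to finite stacks has finite limits, so it is cofiltered.

\begin{definition}
The \emph{fundamental stack} $\univ X$ is the pro-object in finite stacks given by this system. We set $\vect \univ X = \varinjlim \vect\Gamma$.
\end{definition}

To \emph{refine} $\Gamma$ means to replace it with $\Gamma'$, for a factorization $X \to \Gamma' \to \Gamma$. If $\kappa$ is a field and $X$ is inflexible, then by \cite[Theorem~5.7, Propositions 3.8 and 3.9]{bv} our pro-object is the fundamental gerbe, and $\vect \univ X$ is its category of representations.

\begin{lemma}\label{lem:factor}
Suppose that $\H^0(X,\cO)$ is integral over $\kappa$. If $Y$ is an algebraic stack with a chart, every morphism $X \to Y$ factors through a closed substack that is finite.
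\end{lemma}

\begin{proof}
Let $\rho\colon U \to Y$ be a chart and let $b_1, \dots, b_n$ generate the $\kappa$-algebra $\cO(U)$. Multiplication by $b_i$ is an endomorphism of the bundle $\rho_*\cO_U$. Let $c_j \in \H^0(Y, \cO)$ be the coefficients of the characteristic polynomials of these endomorphisms. Choose monic $P_j \in \kappa[x]$ with $P_j(c_j) = 0$ on $X$. Then $X$ maps to the closed substack defined by the $P_j(c_j)$. On its inverse image in $U$ the $c_j$ are integral over $\kappa$, and so are the $b_i$, by the Cayley--Hamilton theorem.
\end{proof}

\section{The tannakian interpretation of the fundamental stack}\label{sec:tannaka}

\begin{theorem}\label{thm:bundles}
The pullback $\vect\univ X \to \vect X$ is fully faithful if and only if $\H^0(X,\cO)$ is integral over $\kappa$. In this case it gives an equivalence of tensor categories $\vect\univ X \simeq \vfin X$.
\end{theorem}

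\begin{proof}
Functions on a finite stack are integral over $\kappa$, so the condition is necessary. Assume that it holds. For full faithfulness it suffices, by duality, to compare sections of a bundle $E$ on $\Gamma$, where $X \to \Gamma$ is a morphism to a finite stack. If a section on $\Gamma$ vanishes on $X$, we refine $\Gamma$ to its zero locus. A section on $X$ is a lifting of $X \to \Gamma$ to the total space of $E$, which has a chart. By Lemma~\ref{lem:factor} the lifting factors through a finite stack, and the given section is the pullback of the tautological one.

By Proposition~\ref{prop:on-finite} the image lies in $\vfin X$. Conversely, suppose that $f(E) \otimes F \simeq g(E) \otimes F$, where $f \neq g$, and $E$ and $F$ have ranks $r, s > 0$. Set $V = \ZZ^r$ and $W = \ZZ^s$, and let $Y$ be the affine scheme of isomorphisms $f(V) \otimes W \simeq g(V) \otimes W$. Our data give morphisms
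\[
X \longrightarrow [Y/(\GL_r \times \GL_s)] \longrightarrow [Y'/\GL_r], \qquad Y' = Y \git \GL_s,
\]
and $E$ is the pullback of the tautological bundle. By the next lemma and Proposition~\ref{prop:slicing}, the last stack has a chart. We conclude by applying Lemma~\ref{lem:factor} to its base change to $\kappa$.
\end{proof}

\begin{lemma}
The action of $\GL_r$ on $Y'$ has finite stabilizers.
\end{lemma}

\begin{proof}
We work over an algebraically closed field $k$. Let $y' \in Y'(k)$, choose $y$ in the unique closed $\GL_s$-orbit over $y'$, and let $H \subseteq \GL_r \times \GL_s$ be the reduced stabilizer of $y$. An element of $\GL_r(k)$ that fixes $y'$ preserves this orbit, so it lies in the image of $H(k)$. It suffices to show that $H$ has finite image in $\GL_r$.

The representations $f(V) \otimes W$ and $g(V) \otimes W$ of $H$ are isomorphic. By the Krull--Schmidt theorem we may cancel common terms, and assume that no monomial occurs in both $f$ and $g$. As $f(r) = g(r)$, both are non-zero, and $\deg f \neq \deg g$.

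Suppose that the image is infinite. Then some matrix coefficient of $V$ is non-constant on a component of $H$. Choose a non-archimedean absolute value on the function field of this component, trivial on $k$, for which that coefficient has absolute value greater than $1$. For a representation $M$ of $H$ let $\|M\|$ be the largest absolute value of its matrix coefficients; this is a variant of the invariant $\delta$ in \cite[Lemma~7.12]{bv}. It does not depend on the $k$-basis, it is multiplicative in tensor products, and it takes direct sums to maxima. Since $\|V\| > 1$ we get $\|V\|^{\deg f}\|W\| = \|V\|^{\deg g}\|W\|$, which is impossible because $\|W\| > 0$.
\end{proof}

To compare the three classes of bundles, consider the following condition.
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{Finitely many global functions with no common zero on $X$ generate the unit ideal of $\H^0(X,\cO)$.}
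\end{equation}
It holds if $\H^0(X, \cO)$ is integral over a field, for then a power of each finitely generated ideal is generated by an idempotent. It holds if $X$ is a proper algebraic stack over a noetherian ring, for then $X \to \spec \H^0(X,\cO)$ is surjective.

\begin{corollary}\label{cor:classes}
For every fibered category $X$ we have $\fin X \subseteq \vfin X \subseteq \efin X$. The first inclusion is an equality if $\QQ \subseteq \kappa$, and the second is an equality if $X$ satisfies $(*)$.
\end{corollary}

\begin{proof}
We may take $\kappa = \H^0(X,\cO)$. All assertions but the last follow from Theorem~\ref{thm:bundles} and Proposition~\ref{prop:on-finite}.

Assume $(*)$, and let $u$ be a homomorphism between finite bundles on $X$, whose image is a subbundle of rank $k$. By the theorem, we may assume that $u$ is defined on a finite stack $\Gamma$, and that $\bigwedge^{k+1}u = 0$ there. Then $X$ maps into the open substack $\Gamma^\circ$ where $\bigwedge^k u$ does not vanish, and on $\Gamma^\circ$ the cokernel of $u$ is locally free. It suffices to find a refinement of $\Gamma$ that maps into $\Gamma^\circ$.

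Choose finitely many functions $b_i$ on a chart that define the zero scheme of $\bigwedge^k u$. Let $c_j \in \H^0(\Gamma,\cO)$ be the non-leading coefficients of their characteristic polynomials on $R$. The $c_j$ all vanish at a geometric point exactly when the $b_i$ are nilpotent on the fiber of the chart, that is, when the point is not in $\Gamma^\circ$. By $(*)$ we have $\sum a_jc_j = 1$ on $X$, for some $a_j \in \kappa$. The closed substack of $\Gamma$ defined by this equation is the required refinement.
\end{proof}

\begin{theorem}\label{thm:inflexible}
For a fibered category $X$ over a field $\kappa$, the following are equivalent.
\begin{enumeratea}
\item $\efin X$ is a Tannaka category over $\kappa$.
\item $\H^0(X,\cO) = \kappa$ and $X$ is inflexible.
\item $\H^0(X,\cO) = \kappa$ and non-zero sections of finite bundles vanish nowhere.
\end{enumeratea}
When they hold, $\efin X \simeq \rep\univ X$.
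\end{theorem}

\begin{proof}
If (b) holds, Theorem~\ref{thm:bundles} and Corollary~\ref{cor:classes} identify $\efin X$ with the representations of the fundamental gerbe. This gives (a) and (c).

Each of (a) and (c) implies that $\H^0(X,\cO) = \kappa$, and that $s^{\otimes n} \neq 0$ for every non-zero section $s$ of a finite bundle and every $n$. Let $X \to \Gamma$ be a morphism to a finite stack, and replace $\Gamma$ with the smallest closed substack through which it factors. Considering zero loci, we see that sections of bundles on $\Gamma$ inject into those on $X$; in particular $\H^0(\Gamma,\cO) = \kappa$. If $\Gamma$ were not reduced, there would be a non-zero map $R^\vee \to \cO_\Gamma$ with nilpotent image. This is a section $s \neq 0$ of the finite bundle $R$ with $s^{\otimes n} = 0$ for large $n$, which is excluded. Now, a reduced quasi-compact and quasi-separated stack whose only global functions are the constants is inflexible \cite[Theorem~4.4]{tonini-zhang}. So the identity of $\Gamma$ factors through a closed subgerbe, and $\Gamma$ is a gerbe.
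\end{proof}

\begin{remark}\label{rmk:kernels}
One may also define essentially finite bundles as kernels in the additive category $\vect X$; see the discussion in \cite{abetz}. Theorem~\ref{thm:inflexible} holds for this definition too. Under (b), every map between finite bundles comes from a gerbe, so the two definitions agree. The converse only uses that $\efin X$ is a full tensor subcategory containing the finite bundles.
\end{remark}

\section{Finite higher stacks}\label{sec:higher}

A \emph{prestack} is a presheaf of spaces on affine $\kappa$-schemes, and a \emph{higher stack} is a prestack that is an fppf sheaf. Fibered categories are prestacks. For a prestack $Z$ we let $\rD(Z)$ be the limit of the derived $\infty$-categories of the affine schemes over $Z$, and $\perf Z$ the subcategory of perfect complexes. We set $\H^i(Z, M) = \H^i\rhom(\cO_Z, M)$; on algebraic stacks this is the usual cohomology. From now on pullbacks $g^*$ are derived, and $g_*$ is the right adjoint of $g^*$.

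\begin{definition}
A \emph{$0$-cover} is a representable, finite locally free and surjective morphism of higher stacks. For $n > 0$, an \emph{$n$-cover} is an fppf-locally surjective morphism $Y \to Z$ such that, for each finite $\kappa$-scheme $T$ over $Z$, there is an $(n-1)$-cover $T' \to Y \times_Z T$ for which $T' \to T$ is a $0$-cover. A \emph{cover} is an $n$-cover for some $n$. A higher stack is \emph{finite} if it has a cover by a finite $\kappa$-scheme.
\end{definition}

\begin{lemma}\label{lem:covers}\hfil
\begin{enumeratea}
\item Covers are stable under base change and composition.
\item If $Y \to Z$ is a cover, then $Y$ is finite if and only if $Z$ is.
\item Fibered products of finite higher stacks are finite.
\end{enumeratea}
\end{lemma}

\begin{proof}
Base change is clear, and an $n$-cover is an $(n+1)$-cover, by induction. Let $Y \to Z \to Z'$ be $n$-covers and $T$ a finite $\kappa$-scheme over $Z'$. Choose $(n-1)$-covers $T' \to Z \times_{Z'} T$ and $T'' \to Y \times_Z T'$ as in the definition. By induction, $T'' \to Y \times_Z T' \to Y \times_{Z'} T$ is an $(n-1)$-cover. This proves (a), and (b) follows.

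For (c), let $U_1$, $U_2$ and $U$ be finite $\kappa$-schemes covering $\Gamma_1$, $\Gamma_2$ and $\Gamma$, and choose covers $T_i \to U_i \times_\Gamma U$ by finite $\kappa$-schemes. Then $T_1 \times_U T_2 \to U_1 \times_\Gamma U \times_\Gamma U_2 \to \Gamma_1 \times_\Gamma \Gamma_2$ is a cover, by (a).
\end{proof}

\begin{definition}
The \emph{higher fundamental stack} $\huniv X$ is the pro-object given by the cofiltered $\infty$-category of all morphisms $X \to \Gamma$ to finite higher stacks. Its perfect complexes and its cohomology groups are the colimits of those of the $\Gamma$.
\end{definition}

Let $\rho\colon U \to \Gamma$ be an $n$-cover by a finite $\kappa$-scheme. The terms of its \v Cech nerve have $(n-1)$-covers by finite $\kappa$-schemes. By induction, $\Gamma$ is the quotient of a flat groupoid in higher algebraic stacks, hence a higher algebraic stack of finite presentation \cite{toen}, and $\rho$ is faithfully flat. We use the following standard consequences of flat descent along \v Cech nerves.
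\begin{itemize}
\item $\rD(\Gamma)$ has a t-structure, whose heart consists of the quasi-coherent sheaves, for which $\rho^*$ is conservative and t-exact.
\item If $M$ is pseudo-coherent, $\rhom(M,-)$ commutes with filtered colimits that are uniformly bounded below.
\item Direct images of bounded below complexes along quasi-compact and quasi-separated morphisms of higher algebraic stacks commute with flat base change.
\end{itemize}

When $p = 0$ in $\kappa$, Frobenius-integral modules are closed under stable submodules, quotients and filtered colimits. They are closed under extensions, since a product of monic polynomials in $\phi$ is monic. A finitely generated module is Frobenius-integral: each element lies in a $\phi$-stable finitely generated module over a noetherian subring of $\kappa$.

\begin{lemma}\label{lem:cohomology}
Let $\Delta$ be a finite higher stack.
\begin{enumeratea}
\item If $p = 0$ in $\kappa$, then $\H^i(\Delta, \cO)$ is Frobenius-integral for all $i$.
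\item If $\Delta \to U$ is a morphism to a finite $\kappa$-scheme, and $T$ is a noetherian affine $U$-scheme, the $\cO(T)$-modules $\H^i(\Delta \times_U T, \cO)$ are finitely generated.
\end{enumeratea}
\end{lemma}

\begin{proof}
We use induction on $i$, for all $\Delta$ at once. Let $\Delta_\bullet$ be the \v Cech nerve of a cover by a finite $\kappa$-scheme $\Delta_0$; each $\Delta_a$ is finite. The group $\H^i(\Delta, \cO)$ has a finite filtration whose factors are subquotients of the $\H^{i-a}(\Delta_a, \cO)$. For $a > 0$ the induction hypothesis applies, and for $a = 0$ this group is $\cO(\Delta_0)$ or $0$. This gives (a). For (b), apply the same argument to $\Delta_\bullet \times_U T$.
\end{proof}

In the rest of this section $\kappa$ is an $\FF_p$-algebra. A \emph{Frobenius complex} on a prestack $Z$ is an object $M$ of $\rD(Z)$ with a map $\phi\colon \Fr^*M \to M$, where $\Fr$ is the absolute Frobenius. These form a stable $\infty$-category, in which $\rhom_\Fr(M, M')$ is the fiber of
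\[
\rhom(M, M') \longrightarrow \rhom(\Fr^*M, M'), \qquad u \longmapsto \phi' \circ \Fr^*u - u \circ \phi.
\]
The sheaf $\cO_Z$ is a Frobenius complex. Since $g^*$ commutes with $\Fr^*$, the adjunction between $g^*$ and $g_*$ lifts to Frobenius complexes. On a finite higher stack $\Gamma$ the truncations and cohomology sheaves of a Frobenius complex are Frobenius complexes, because $\Fr^*$ is right t-exact. We say that $M$ is \emph{small} if $\rho^*M$ is represented by a complex of finite free modules in degrees $\leq 0$.

For $n \in \ZZ$, let $S_n(M) \to \Gamma$ be the higher stack whose space of sections over $g\colon Z \to \Gamma$ is $\Omega^\infty\bigl(\rhom_\Fr(g^*M, \cO_Z)[n]\bigr)$. Thus homotopy classes of sections are the elements of $\H^n\rhom_\Fr(g^*M, \cO_Z)$. These stacks of solutions provide all the higher stacks needed to compare cohomology.

\begin{proposition}\label{prop:solutions}
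If $M$ is a small Frobenius complex on a finite higher stack $\Gamma$, then $S_n(M)$ is finite for all $n$.
\end{proposition}

\begin{proof}
For $n < 0$ we have $S_n(M) = \Gamma$. Let $n \geq 0$. By Lemma~\ref{lem:covers} we may assume that $\Gamma = U$ is a finite $\kappa$-scheme.

Suppose first that $M$ is a free module of rank $r$, in degree $0$. On an affine $U$-scheme $T$, the complex $\rhom_\Fr(M, \cO_T)$ is
\[
\cO(T)^r \longrightarrow \cO(T)^r, \qquad (x_i) \longmapsto \Bigl(x_i^p - \sum\nolimits_j a_{ij}x_j\Bigr),
\]
with $a_{ij} \in \cO(U)$. This endomorphism of $\mathbb G_{\mathrm a}^r$ is finite locally free and surjective. If $N$ is its kernel, the complex computes the fppf cohomology of $N$, so $S_n(M) = K(N,n)$. For $n = 0$ this is a finite scheme. For $n \geq 1$ we claim that $U \to K(N,n)$ is an $(n-1)$-cover. For $n = 1$ it is the universal $N$-torsor. For $n \geq 2$ we have $\H^n(T,N) = 0$ for affine $T$. So the base change to $T$ is $K(N_T, n-1) \to T$, and the claim follows by induction.

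In general, represent $M$ by a complex $Q^\bullet$ of finite free modules in degrees $\leq 0$, and $\phi$ by a map of complexes $\Fr^*Q^\bullet \to Q^\bullet$. The subcomplexes $M_j$ formed by the terms in degrees $\geq -j$ are stable under $\phi$, and there are exact triangles $Q^{-j}[j-1] \to M_{j-1} \to M_j$ of Frobenius complexes. Hence $S_n(M_j)$ is the fiber of $S_n(M_{j-1}) \to S_{n+1-j}(Q^{-j})$ over the zero section, and it is finite by induction on $j$. Finally $S_n(M) = S_n(M_{n+1})$, because $M/M_{n+1}$ lies in degrees $\leq -n-2$.
\end{proof}

\section{The tannakian interpretation of the higher fundamental stack}\label{sec:derived}

\begin{theorem}\label{thm:cohomology}
Let $X$ be a fibered category over an $\FF_p$-algebra $\kappa$, and let $n \geq 0$. The following are equivalent.
\begin{enumeratea}
\item For all $E$ in $\vect\univ X$ and $i \leq n$, the map $\H^i(\huniv X, E) \to \H^i(X,E)$ is bijective.
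\item For every morphism $X \to \Gamma$ to a finite stack, every chart $U \to \Gamma$ and every $i \leq n$, the module $\H^i(X \times_\Gamma U, \cO)$ is Frobenius-integral.
\end{enumeratea}
When they hold, the map in \textup{(a)} is injective for $i = n+1$.
\end{theorem}

Since $\H^i(X \times_\Gamma U, \cO) = \H^i(X, R)$ and $R$ is finite, (b) holds if finite bundles on $X$ have finitely generated cohomology in degrees $\leq n$.

\begin{theorem}\label{thm:perfect}
Let $X$ be a proper algebraic stack over a noetherian $\FF_p$-algebra $\kappa$. Then $\perf\huniv X \to \perf X$ is fully faithful.

If $\kappa$ is a field and $X$ is connected, the essential image consists of the perfect complexes whose restriction to $X_{\mathrm{red}}$ has essentially finite bundles as cohomology sheaves.
\end{theorem}

Both theorems come from one construction. Let $X$ be any fibered category over an $\FF_p$-algebra, and $\pi\colon X \to \Gamma$ a morphism to a finite higher stack. For each factorization $X \to \Delta \xrightarrow{g} \Gamma$ with $\Delta$ a finite higher stack, let $\cC_\Delta$ be the cone of $g_*\cO_\Delta \to \pi_*\cO_X$. These factorizations are cofinal in the system defining $\huniv X$. Set
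\[
\cC = \varinjlim\nolimits_\Delta \cC_\Delta.
\]
This is a Frobenius complex on $\Gamma$. It lies in degrees $\geq -1$, because direct images are left t-exact. For pseudo-coherent $M$ in $\rD(\Gamma)$, adjunction gives an exact triangle
\begin{equation}\label{eq:triangle}
\varinjlim\nolimits_\Delta \rhom(g^*M, \cO_\Delta) \longrightarrow \rhom(\pi^*M, \cO_X) \longrightarrow \rhom(M, \cC).
\end{equation}
If $M$ is a small Frobenius complex, the same holds with $\rhom_\Fr$ in place of $\rhom$.

\begin{lemma}\label{lem:key}
Suppose that $\cH^j(\cC) = 0$ for $j < i$. Then every morphism of Frobenius complexes $M \to \cH^i(\cC)$, with $M$ small, is zero.
\end{lemma}

\begin{proof}
We claim that for each $n$ the map
\[
\varinjlim\nolimits_\Delta \H^n\rhom_\Fr(g^*M, \cO_\Delta) \longrightarrow \H^n\rhom_\Fr(\pi^*M, \cO_X)
\]
is bijective. A class on $X$ is given by a lifting $X \to S_n(M)$ of $\pi$. By Proposition~\ref{prop:solutions} we may take $\Delta = S_n(M)$, so the class is in the image. If a class $\Delta \to S_n(M)$ vanishes on $X$, then $X$ lifts to its fiber $\Delta \times_{S_n(M)} \Gamma$ over the zero section. This is a finite higher stack, on which the class vanishes.

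Hence $\rhom_\Fr(M,\cC) = 0$. Since $M$ and $\Fr^*M$ lie in degrees $\leq 0$ and $\cC$ lies in degrees $\geq i$, we have $\H^i\rhom_\Fr(M,\cC) = \H^0\rhom_\Fr\bigl(M, \cH^i(\cC)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
Let $\pi\colon X \to \Gamma$ be a morphism to a finite stack, with a chart $\rho\colon U \to \Gamma$. For any prestack $g\colon Z \to \Gamma$, base change gives an isomorphism
\[
\H^i(U, \rho^*g_*\cO_Z) = \H^i\rhom(R^\vee, g_*\cO_Z) = \H^i(Z, R) = \H^i(Z \times_\Gamma U, \cO),
\]
which is compatible with Frobenius. So (a), applied to $E = R$, implies (b), by Lemma~\ref{lem:cohomology}(a).

Assume (b). By \eqref{eq:triangle} with $M = E^\vee$, it suffices to show that $\cH^i(\cC) = 0$ for $i \leq n$. Suppose not, and let $\cH = \cH^i(\cC)$ be the lowest non-zero cohomology sheaf. The exact sequence
\[
\H^i(X \times_\Gamma U, \cO) \longrightarrow \cH(U) \longrightarrow \varinjlim\nolimits_\Delta \H^{i+1}(\Delta \times_\Gamma U, \cO)
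\]
and Lemma~\ref{lem:cohomology}(a) show that $\cH(U)$ is Frobenius-integral. Take a non-zero map $R^\vee \to \cH$. The smallest $\phi$-stable quasi-coherent subsheaf $\cH' \subseteq \cH$ containing its image is then of finite type. If $\kappa$ is noetherian, $\cH'$ is small, and this contradicts Lemma~\ref{lem:key}.

For general $\kappa$, choose surjections $u\colon V \to \cH'$ and $\alpha\colon W \to \Fr^*V$, where $V$ and $W$ are finite sums of copies of $R^\vee$. Since $W$ is projective, there is $\beta\colon W \to V$ with
\begin{equation}\label{eq:relation}
u \circ \beta = \phi \circ \Fr^*u \circ \alpha.
\end{equation}
The stack $\Gamma$ with its chart, the bundles $V$ and $W$, the surjection $\alpha$ and the map $\beta$ descend to a finitely generated subring $\kappa_0 \subseteq \kappa$. Let $q\colon \Gamma \to \Gamma_0$ be the resulting affine morphism, and let $M_0$ be the image of the map $V_0 \to q_*\cH$ adjoint to $u$. It is a non-zero coherent sheaf on the noetherian stack $\Gamma_0$, and it is $\phi$-stable by \eqref{eq:relation}. So $q^*M_0$ is a small Frobenius complex with a non-zero map to $\cH$, which again contradicts Lemma~\ref{lem:key}.
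\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Let $\pi\colon X \to \Gamma$ be a morphism to a finite higher stack, and $U \to \Gamma$ a cover by a finite $\kappa$-scheme. Locally for the fppf topology, an affine scheme $T$ that is smooth over $X$ lifts to $U$, and then $T \times_\Gamma U = T \times_U (U \times_\Gamma U)$. By Lemma~\ref{lem:cohomology}(b), the higher direct images of $\cO$ along $X \times_\Gamma U \to X$ are coherent. Coherent sheaves on a proper algebraic stack have finitely generated cohomology \cite{olsson}, so the $\kappa$-modules $\H^i(X \times_\Gamma U, \cO)$ are finitely generated. So are the $\H^i(\Delta \times_\Gamma U, \cO)$, by the same lemma.

By flat base change the sheaves $\cH^i(\cC_\Delta)$ are coherent, hence they are small Frobenius complexes. Suppose that $\cH^j(\cC) = 0$ for $j < i$. By Lemma~\ref{lem:key} all the maps $\cH^i(\cC_\Delta) \to \cH^i(\cC)$ vanish, and since $\cH^i(\cC)$ is the colimit of their sources, it vanishes too. By induction $\cC = 0$. Now \eqref{eq:triangle}, with $M = K \otimes L^\vee$ for perfect complexes $K$ and $L$ on $\Gamma$, gives full faithfulness. In particular the essential image is closed under shifts and cones.

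Let $\kappa$ be a field and $X$ connected. By Corollary~\ref{cor:classes}, virtually finite and essentially finite bundles on $X_{\mathrm{red}}$ coincide. A complex in the essential image satisfies the stated condition, by Lemma~\ref{lem:reduced} below.

Conversely, let $K$ satisfy the condition. Some power $\Fr^m$ of the absolute Frobenius of $X$ factors through $X_{\mathrm{red}}$. Hence $(\Fr^m)^*K$ is an iterated extension of shifts of virtually finite bundles on $X$, and it lies in the essential image by Theorem~\ref{thm:bundles}. It remains to show that if $\Fr^*K$ is in the essential image, then so is $K$.

Let $\Fr^*K$ be the pullback of a perfect complex $L$ on a finite higher stack $\Delta$. Let $\cM$ be the stack of perfect complexes with Tor-amplitude in a fixed interval, large enough for $K$ and $L$. It is a higher algebraic stack, locally of finite type over $\kappa$ \cite[Proposition~3.7]{toen-vaquie}. Since it is defined over $\FF_p$, we have $\cM^{(p)} = \cM$, and its relative Frobenius is the functor $\Fr^*$. Thus $K\colon X \to \cM$ factors through $\cM \times_{\cM^{(p)}} \Delta$, which is finite by Lemma~\ref{lem:frobenius} below.
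\end{proof}

\subsection*{Two technical lemmas} Here $\kappa$ is a field. The first lemma holds in every characteristic.

\begin{lemma}\label{lem:reduced}
Let $Y$ be a connected reduced algebraic stack, $Y \to \Delta$ a morphism to a finite higher stack, and $K$ a perfect complex on $\Delta$. The cohomology sheaves of the pullback of $K$ to $Y$ are virtually finite bundles.
\end{lemma}

\begin{proof}
Let $\rho\colon U \to \Delta$ be a cover by a finite $\kappa$-scheme. Since $U$ is artinian, we may assume that $Y$ factors through no proper closed substack of $\Delta$. Let $\Delta'$ be a non-empty closed substack. Its underlying set is open and closed. By connectedness and minimality, $Y$ maps into this set. As $Y$ is reduced, it factors through $\Delta'$, so $\Delta' = \Delta$. Applying this to Fitting ideals, we see that every coherent sheaf on $\Delta$ is a bundle.

In particular the $\cH^i(K)$ are bundles, so they pull back to the cohomology sheaves of $K$ on $Y$. The sheaf $F = \cH^0(\rho_*\cO_U)$ is non-zero, and it is coherent by flat base change and Lemma~\ref{lem:cohomology}(b); so it is a bundle of positive rank. A bundle $E$ of rank $r$ on $\Delta$ is free on $U$, and the projection formula gives $E \otimes F \simeq F^{\oplus r}$. Hence $E$ is virtually finite.
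\end{proof}

\begin{lemma}\label{lem:frobenius}
Let $\kappa$ have characteristic $p$, let $Y$ be a higher algebraic stack locally of finite type over $\kappa$, and let $Y \to Y^{(p)}$ be its relative Frobenius. If $\Delta$ is a finite higher stack over $Y^{(p)}$, then $Y \times_{Y^{(p)}} \Delta$ is finite.
\end{lemma}

\begin{proof}
Write $W^{(p/Z)}$ for the base change of $W \to Z$ along the absolute Frobenius of $Z$. Let $B$ be an affine scheme, $Z$ a higher algebraic stack locally of finite presentation over $B$, and $W \to Z$ a smooth atlas by a scheme. Let $T \to Z^{(p/B)}$ be a morphism from a finite $\kappa$-scheme. Every fppf covering of $T$ is refined by a $0$-cover, so this morphism lifts to $W^{(p/B)}$ on some $0$-cover $T_1 \to T$. Since $W^{(p/Z)} = Z \times_{Z^{(p/B)}} W^{(p/B)}$, the morphism
\begin{equation}\label{eq:frobenius}
T' = W \times_{W^{(p/B)}} T_1 \longrightarrow Z \times_{Z^{(p/B)}} T_1
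\end{equation}
is a base change of $W \to W^{(p/Z)}$. The scheme $T'$ is finite over $T$, and it is a $0$-cover of $T$ if $Z$ is smooth over $B$.

We claim that for every smooth morphism $Z \to Z'$ of higher algebraic stacks, $Z \to Z^{(p/Z')}$ is a cover. We argue by induction on the geometric level of the morphism. If it is representable by schemes, its relative Frobenius is a $0$-cover. In general, the conditions that define a cover can be checked after base change to an affine scheme $Z' = B$. The morphism is locally surjective, because $W \to W^{(p/B)} \to Z^{(p/B)}$ is. The atlas $W \to Z$ has smaller level, so \eqref{eq:frobenius} is an $n$-cover, with $n$ independent of $T$. This proves the claim.

Now take $B = \spec\kappa$ and $Z = Y$, and let $T \to \Delta$ be a cover. By the claim, \eqref{eq:frobenius} is a cover, so the finite $\kappa$-scheme $T'$ covers $Y \times_{Y^{(p)}} \Delta$.
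\end{proof}

\section{Examples and applications}\label{sec:examples}

Over a field, our results give a description of essentially finite bundles that involves neither polynomials nor kernels.

\begin{proposition}
Suppose that $\H^0(X,\cO)$ is integral over a field. A bundle $E$ of rank $r$ on $X$ is essentially finite if and only if $E \otimes F \simeq F^{\oplus r}$ for some bundle $F$ of positive rank.
\end{proposition}

\begin{proof}
Such a bundle is virtually finite, hence essentially finite. Conversely, an essentially finite bundle comes from a finite stack over the field. It is free on a chart, so we may take $F = R$.
\end{proof}

\begin{example}
Let $C$ be an elliptic curve over a field $\kappa$, and $L$ a line bundle of degree $0$ and infinite order. Let $X$ be the total space of $L$. For a bundle $E$ on $C$ we have $\H^0(X,E) = \bigoplus_{n \geq 0}\H^0(C, E \otimes L^{-n})$. So $\H^0(X,\cO) = \kappa$, while $\H^0(X,E)$ is infinite-dimensional when $\deg E > 0$. Thus the smooth surface $X$ is not pseudo-proper, but Theorem~\ref{thm:inflexible} gives $\efin X \simeq \rep\univ X$.
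\end{example}

\begin{example}
Condition $(*)$ cannot be dropped from Corollary~\ref{cor:classes}. Let $k$ be a field, $\kappa = k[x,y,z]$, and $X = \bA^3_k \smallsetminus\{0\}$. The kernel $E$ of $(x,y,z)\colon \cO^{\oplus 3} \to \cO$ is essentially finite. Its determinant is trivial, and the maximal minors of $E \to \cO^{\oplus 3}$ are $x$, $y$ and $z$, up to sign. If $E$ were virtually finite, by Theorem~\ref{thm:bundles} these data would be defined on a finite stack over $\kappa$. A component of a chart would then be a threefold, finite and surjective over $\bA^3_k$, carrying a map from a bundle of rank $2$ to one of rank $3$ that degenerates exactly over the origin. This is impossible, since such a degeneracy locus, if non-empty, has codimension at most $2$.
\end{example}

\begin{example}\label{ex:surface}
Theorems \ref{thm:cohomology} and \ref{thm:perfect} fail with $\univ X$ in place of $\huniv X$. Let $X \subseteq \PP^3$ be a smooth surface of large degree over an algebraically closed field of characteristic $p$. By the Lefschetz theorem of \cite{biswas-holla}, its fundamental group scheme is that of $\PP^3$, so $\univ X = \spec\kappa$. On the other hand $\H^2(\huniv X, \cO) = \H^2(X,\cO) \neq 0$.
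\end{example}

\begin{example}
Let $X$ be an elliptic curve over a field of characteristic $0$, and $E$ the non-split extension of $\cO$ by $\cO$. If its class in $\H^1(X,\cO)$ came from $\huniv X$, then $E$ would be finite, by Lemma~\ref{lem:reduced} and Corollary~\ref{cor:classes}. But the symmetric powers of $E$ are indecomposable \cite{atiyah}, so infinitely many indecomposable bundles occur in its tensor powers. Hence Theorem~\ref{thm:perfect} is false in characteristic $0$.
\end{example}

\end{document}
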